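\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\I}{\mathbf I}
\newcommand{\sO}{\mathscr O}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\sU}{\mathscr U}
\newcommand{\sX}{\mathscr X}
\newcommand{\CH}{\mathrm{CH}_0}
\newcommand{\CHA}{\mathrm{CH}_{0,\A}}
\newcommand{\CHh}{\widehat{\mathrm{CH}}_0}
\newcommand{\CHAh}{\widehat{\mathrm{CH}}_{0,\A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
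\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the fibration theorem for zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz and Wittenberg showed that the local-global conjecture for zero-cycles over number fields passes from the base and the fibres of a rationally connected fibration over a curve to its total space. We give a short proof of their theorem in its general form, and remove a hypothesis on multiplicities from one of its assertions. Using class field theory, we move the given local cycles within their rational equivalence classes until they can be approximated in a fibre that has good reduction at all the remaining places.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth proper variety $X$ over a number field $k$, and write $X_v=X\otimes_kk_v$ for each place $v$. Let $\CHA(X)$ be the product of the Chow groups $\CH(X_v)$, the archimedean factors being taken modulo norms from $\bar k_v$. A hat will denote the completion $\widehat G=\varprojlim G/nG$. The Brauer--Manin pairing gives a complex
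\begin{equation}\label{eq:E}
\CHh(X)\longrightarrow\CHAh(X)\longrightarrow\Hom(\Br(X),\Q/\Z).
\end{equation}
One says that $X$ \emph{satisfies} (E) if \eqref{eq:E} is exact. Conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito predict that it always is (see \cite[\S1.1]{W}). Our subject is the following theorem.

\begin{thm}[Harpaz--Wittenberg {\cite[Theorem 1.3]{HW}}]\label{th:intro}
Let $f:X\to\PP^1_k$ be a dominant morphism, where $X$ is smooth, proper and geometrically irreducible. Suppose that the geometric generic fibre is rationally connected and that the smooth closed fibres satisfy \textup{(E)}. Then $X$ satisfies \textup{(E)}.
\end{thm}

We prove it in the general form given in \cite[Theorem 8.3]{HW}. There, the arithmetic assumption is made only over a Hilbert subset of the base, and the geometric setting is as follows.
\begin{itemize}
\item[$(*)$] $C$ is a smooth, proper, geometrically irreducible curve over $k$, the variety $X$ is smooth, proper and irreducible, and $f:X\to C$ has irreducible geometric generic fibre $X_{\bar\eta}$. Moreover $H^1(X_{\bar\eta},\Q/\Z)=0$, and $A_0(X_{\bar\eta}\otimes K)=0$ for an algebraic closure $K$ of the function field of $X_{\bar\eta}$.
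\end{itemize}
Theorem~\ref{th:main} below contains all four assertions of \cite[Theorem 8.3]{HW}. The third of these assumes that each fibre has a component of multiplicity $1$; we shall not need this.

\medskip
The fibration method for zero-cycles began with Salberger's work \cite{Sal} on conic bundles over $\PP^1_k$. It was extended to bases of positive genus in a series of papers including \cite{CT}, \cite{vH}, \cite{W} and \cite{Liang}. One looks for a closed point $c\in C$ whose fibre has an adelic point orthogonal to its Brauer group. At a finite set $S$ of places this is a matter of approximation. The difficulty lies at the places outside $S$ where $c$ meets the set $M\subset C$ of bad points. Before \cite{HW}, such places were treated by Dirichlet's theorem and reciprocity, which required abelianness assumptions. Harpaz and Wittenberg instead force them to split in suitable extensions. To do so they combine Harari's formal lemma, a duality theorem for a modified Picard group, and strong approximation for the complement of a codimension $2$ subset of affine space. They then construct local cycles, and evaluate Brauer classes on them, using integral models of the bad fibres. We know of no other proof of their theorem.

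In the proof given here, there are no such places. Write the images of the given local cycles as $f_*z_v=D+\dv(h_v)$, with $D$ a global divisor. Suppose that the $z_v$ are effective and that $h_v=1$ along $M$ for $v\in S$. We can then approximate the $h_v$ by an $S$-integral function $h$ equal to $1$ along $M$, and $c=D+\dv(h)$ does not meet $M$ at any place outside $S$. To reach this situation, we add to $z_v$ the divisor of a function on a curve in $X_v$ that crosses the bad fibres at a fixed finite set $N$ of closed points. This does not change the class of $z_v$, and the values of the function along $N$ can be chosen freely. Together these values form an id\`ele of $N$. The key observation is that the Brauer--Manin condition is precisely what class field theory needs in order to produce a suitable id\`ele.

This removes the three tools just mentioned, the models of the bad fibres, and all conditions on multiplicities. The price is that we have no bound on the degree of $c$. The theorem requires none, but we do not recover the intermediate results \cite[Theorems 5.1 and 6.2]{HW} on effective cycles of prescribed degree, which have other uses (see \cite{Ier}).

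Several ideas are borrowed. Making a cycle effective on an auxiliary curve is due to Colliot-Th\'el\`ene \cite[\S3]{CT}, and a version with functions equal to $1$ above $M$ is used at the real places in \cite[\S5.4]{HW}. Approximating functions with prescribed values along $M$ goes back to \cite{Sal} and \cite{CT}; it is also how Moret-Bailly \cite{MB} constructs integral points. Testing ramification on transversal curves and concluding by Pontryagin duality is modelled on Harari's formal lemma \cite{Har94}. Finally, the proof of Proposition~\ref{prop:spec} is taken from \cite[\S4]{HW}. We include it so that nothing below depends on a statement of \cite{HW}.

\medskip
After some reminders in \S\ref{sec:reminders}, the three steps of the argument occupy \S\ref{sec:moving} (moving a local cycle), \S\ref{sec:cft} (finding the id\`ele) and \S\ref{sec:approx} (finding $c$). They are assembled in \S\ref{sec:existence}, and the main theorem is deduced in \S\ref{sec:main}.

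\medskip
\emph{Notation and conventions.} We assume $(*)$ throughout. The degree $0$ part of $\CH$ is written $A_0$, and $X_c$ is the fibre of $f$ at $c\in C$. For a Brauer class $\alpha$ and a zero-cycle $z$ on a $k_v$-variety, $\langle\alpha,z\rangle_v\in\Q/\Z$ is obtained by evaluating, corestricting to $k_v$ and taking the invariant. A \emph{Hilbert subset} of $C$ consists of the scheme-theoretic points of a dense open subset at which finitely many given connected finite \'etale covers have connected fibres. Finite intersections of Hilbert subsets are Hilbert subsets.

Finite sets of closed points carry their reduced structure. For such a set $T$ over $k$, we put $k[T]=\prod_{t\in T}k(t)$ and $k_v[T]=k[T]\otimes_kk_v$, and we let $\I_T$ be the id\`ele group of $k[T]$. Class field theory identifies $H^1(T,\Q/\Z)$ with the group of continuous characters of finite order of $\I_T/k[T]^*$. Restriction is then dual to the norm, and corestriction to the inclusion of id\`ele groups. We use the local analogue as well, so that $\chi(b)=\sum_v\chi(b_v)$ for $b\in\I_T$.

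A zero-cycle on a real variety is \emph{imaginary} if its support has no real point. Such a cycle is a norm and pairs trivially with Brauer classes. An imaginary divisor on $C_v$ is the image under $f_*$ of an imaginary cycle with support above its own, which can be taken effective if the divisor is.

\section{Reminders on Chow groups and Brauer groups}\label{sec:reminders}

\subsection{Curves over local fields}

Let $Z$ be a smooth, proper, geometrically irreducible curve over $k_v$, with Jacobian $J$. The subgroup $\Pic^0(Z)$ of $J(k_v)$ contains a nonzero multiple of $J(k_v)$. Hence
\begin{equation}\label{eq:open}
n\Pic^0(Z)\text{ is open in }J(k_v)\text{ for every }n\geq1.
\end{equation}
If $v$ is real, it follows that a divisor of even degree supported on one connected component of $Z(k_v)$ has its class in $2\Pic(Z)$, and so this class is a norm. If $v$ lies over a prime $p$, Mattuck's theorem \cite{Mat} gives
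\begin{equation}\label{eq:mattuck}
\Pic(Z)\simeq\Z\times\Z_p^s\times(\text{finite group})\quad\text{for some }s\geq 0.
\end{equation}

Let $T\subset Z$ be a finite set of closed points, and let $\alpha\in\Br(Z\setminus T)$ have residue $\partial_T\alpha\in H^1(T,\Q/\Z)$. If $g$ is a rational function invertible along $T$, then
\begin{equation}\label{eq:rec}
\langle\alpha,\dv(g)\rangle_v=(\partial_T\alpha)(g|_T).
\end{equation}
This is the reciprocity law on $Z$ for the cup product of $g$ and $\alpha$ \cite[Proposition 2.2]{Rost}. We fix the universal sign in the definition of residues so that \eqref{eq:rec} holds as written.

\subsection{The kernel of $f_*$}

Like \cite{HW}, we rely on the following result. In the situation of Theorem~\ref{th:intro}, its second part is the theorem of Koll\'ar and Szab\'o on rationally connected varieties.

\begin{thm}[Wittenberg {\cite[Th\'eor\`eme 2.1, Lemmes 2.3 and 2.4]{W}}]\label{th:kernel}
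\leavevmode
\begin{enumerate}
\item[(i)] There is an integer $\kappa\geq1$ that kills the kernel of $f_*:\CH(X\otimes_kF)\to\Pic(C\otimes_kF)$ for every field extension $F/k$.
\item[(ii)] For almost all $v$, the map $f_*:\CH(X_v)\to\Pic(C_v)$ is injective.
\end{enumerate}
\end{thm}

Let $v$ be finite. By (i) and \eqref{eq:mattuck}, the torsion subgroup of $\CH(X_v)$ contains $\ker(f_*)$ and has finite exponent, say $n_v$. Then $n_v\CH(X_v)$ is torsion-free, so that
\begin{equation}\label{eq:nv}
\ker(f_*)\cap n_v\CH(X_v)=0.
\end{equation}

\subsection{Brauer groups of the fibres}

The next statement is due to Harari \cite{Har97} for $C=\PP^1_k$ and to Harpaz and Wittenberg in general.

\begin{prop}\label{prop:spec}
There exist a dense open subset $U\neq C$ over which $f$ is smooth, a finite subgroup $B\subset\Br(f^{-1}(U))$ and a Hilbert subset $H_0\subset U$ such that $B$ surjects onto $\Br(X_c)/\Br(k(c))$ for all $c\in H_0$.
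\end{prop}

\begin{proof}
The assumption on $A_0$ implies $H^2(X_{\bar\eta},\sO)=0$ \cite{BS}. As $H^1(X_{\bar\eta},\Q/\Z)=0$, the group $\Pic(X_{\bar\eta})$ is free of finite rank and $\Br(X_{\bar\eta})$ is finite. Therefore $\Br(X_\eta)/\Br(k(C))$ is finite. Choose a finite subgroup $B\subset\Br(X_\eta)$ mapping onto it. Then choose $U\neq C$ so that $X^0=f^{-1}(U)$ is smooth over $U$ and $B\subset\Br(X^0)$.

Put $\mu=\Q/\Z(1)$. The group $V=H^2(X_{\bar\eta},\mu)$ is an extension of $\Br(X_{\bar\eta})$ by $\Pic(X_{\bar\eta})\otimes\Q/\Z$. An open subgroup of $\pi_1(U)$ acts trivially on both, and hence acts on $V$ through the finite group of homomorphisms from the first to the second. So $\pi_1(U)$ acts on $V$ through a finite quotient $G$. Let $H_0$ be the Hilbert subset defined by the corresponding cover. For $c\in H_0$, smooth proper base change and the Hochschild--Serre spectral sequence give an exact sequence
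\[
H^2(k(c),\mu)\to H^2(X_c,\mu)\to V^G\to H^3(k(c),\mu).
\]
When $c$ is the generic point $\eta$, the last group vanishes \cite[Lemma 2.6]{CTP}.

Let $\widetilde B\subset H^2(X^0,\mu)$ be the inverse image of $B$. Since $\Pic(X^0)\to\Pic(X_\eta)$ is onto, the Kummer sequence shows that $\widetilde B$ and $H^2(k(C),\mu)$ generate $H^2(X_\eta,\mu)$. Thus $\widetilde B$ surjects onto $V^G=H^0(U,R^2f_*\mu)$. For every $c\in H_0$ it then surjects onto $H^2(X_c,\mu)/H^2(k(c),\mu)$, and hence onto $\Br(X_c)/\Br(k(c))$.
\end{proof}

\section{A moving lemma with prescribed values}\label{sec:moving}

In this section and the next, $X$ is projective. We fix $U$ and $B$ as in Proposition~\ref{prop:spec} and put $M=C\setminus U$ and $X^0=f^{-1}(U)$.

Let $Y$ be the smooth locus of $f^{-1}(M)_{\mathrm{red}}$. A class $\alpha\in\Br(X^0)$ has a residue in $H^1(Y,\Q/\Z)$, which vanishes if and only if $\alpha\in\Br(X)$. For this and for the functoriality of residues, see \cite[\S3.7]{CTS}. Given a nonempty finite set $N$ of closed points of $Y$, let $\partial_N\alpha\in H^1(N,\Q/\Z)$ be the restriction of this residue. For $t\in N$, let $e_t$ be the multiplicity, in its fibre, of the component containing $t$. Define
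\[
\nu:\I_N\to\I_M,\qquad \nu(b)_m=\prod_{t\in N,\ f(t)=m}N_{k(t)/k(m)}(b_t)^{e_t},
\]
and denote the local components of this map by $\nu$ as well. Functoriality of residues gives
\begin{equation}\label{eq:pullback}
\partial_N(f^*\gamma)=(\partial_M\gamma)\circ\nu\qquad\text{for }\gamma\in\Br(U).
\end{equation}

\begin{prop}\label{prop:moving}
Let $P\in X^0$ be a closed point, $v$ a place, $z$ a zero-cycle on $X^0_v$ and $b\in k_v[N]^*$. For every large enough integer $r$, there exist a smooth, proper, geometrically irreducible curve $Z\subset X_v$, an effective divisor $z'$ on $Z\cap X^0_v$ and a function $g\in k_v(C)^*$ such that:
\begin{enumerate}
\item $z'$ is rationally equivalent to $z+rP$ on $X_v$;
\item $f_*z'$ is reduced, and $Z\to C_v$ is \'etale at the points of $z'$;
\item $f_*z'=f_*(z+rP)+\dv(g)$ and $g|_M=\nu(b)$;
\item $\langle\alpha,z'\rangle_v=\langle\alpha,z+rP\rangle_v+(\partial_N\alpha)(b)$ for all $\alpha\in\Br(X^0)$.
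\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be a general complete intersection curve of large degree through $N_v$, $P_v$ and the support of $z$. By Bertini's theorem \cite{AK}, it is smooth, geometrically irreducible and transversal to $Y_v$ along $N_v$. In particular the projection $\pi:Z\to C_v$ is finite. Put $T=\pi^{-1}(M_v)_{\mathrm{red}}$ and extend $b$ by $1$ on $T\setminus N_v$.

Consider the affine space of those $\psi\in H^0(Z,\sO(z+rP))$ with $\psi|_T=b$. Each such $\psi$ gives an effective divisor $z'=z+rP+\dv(\psi)$ disjoint from $T$. Take $r$ large. By Riemann--Roch, this affine space is nonempty. Moreover, for any effective divisor $\Delta$ of degree at most $2$ on $(Z\setminus T)\otimes\bar k_v$, the condition $z'\geq\Delta$ has codimension $\deg(\Delta)$. Now $\pi$ has finitely many ramification points, and the divisors $p+p'$ with $\pi(p)=\pi(p')$, including those with $p=p'$, form a one-dimensional family. Since $k_v$ is infinite, a general $\psi$ satisfies (1) and (2).

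By transversality, $\pi$ has ramification index $e_t$ at the points above $t\in N$, and the residue of $\alpha|_{Z\setminus T}$ along $N_v$ is $\partial_N\alpha$. The first fact gives (3) for $g=N_{k_v(Z)/k_v(C)}(\psi)$. The second, together with \eqref{eq:rec}, gives (4).
\end{proof}

\section{A consequence of class field theory}\label{sec:cft}

We now determine the values $b$ to which Proposition~\ref{prop:moving} should be applied. This is where the Brauer--Manin condition on $X$ enters.

\begin{prop}\label{prop:cft}
Let $z_\A\in\CHA(X)$ be orthogonal to $\Br(X)$, and suppose that $f_*z_\A$ is the image of a class $y\in\Pic(C)$. There exist a nonempty finite set $N\subset Y$ of closed points, an id\`ele $b\in\I_N$, a divisor $D$ of class $y$ supported on $U$, cycles $z_v$ on $X^0_v$ representing $z_\A$, and functions $h_v\in k_v(C)^*$, such that:
\begin{enumerate}
\item $f_*z_v=D+\dv(h_v)$ and $h_v|_M\cdot\nu(b_v)=1$ for all $v$;
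\item for each $\beta\in B$, almost all the $\langle\beta,z_v\rangle_v$ vanish and $\sum_v\langle\beta,z_v\rangle_v+(\partial_N\beta)(b)=0$.
\end{enumerate}
\end{prop}

The set $N$ is supplied by the following lemma.

\begin{lem}\label{lem:N}
There is a finite set $N\subset Y$ of closed points, with $f(N)=M$, such that every $\alpha\in B+f^*\Br(U)$ with $\partial_N\alpha=0$ lies in $\Br(X)$.
\end{lem}

\begin{proof}
Let $Y'$ be a connected component of $Y$, lying over $m\in M$. The residues along $Y'$ of the classes in question belong to the subgroup $R\subset H^1(Y',\Q/\Z)$ generated by the residues of $B$ and the image of $H^1(k(m),\Q/\Z)$. Pick a closed point $t\in Y'$. Evaluation at $t$ has finite kernel on $R$, because $B$ and the kernel of $H^1(k(m),\Q/\Z)\to H^1(k(t),\Q/\Z)$ are finite. Each nonzero element of this kernel defines a nontrivial connected cyclic cover of $Y'$. By Hilbert's irreducibility theorem, it has nonzero value at some closed point. Hence evaluation at finitely many closed points of $Y'$ is injective on $R$. Let $N$ consist of all these points, for all $Y'$.
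\end{proof}

For each real place $v$ and each connected component $\Gamma$ of $C(k_v)$, choose $g_\Gamma\in k_v(C)^*$ that is invertible along $M_v$ and at all real points, negative on $\Gamma$, and positive on the other components. Such a function exists by the Stone--Weierstrass theorem, applied in an affine open subset containing $M_v$ and $C(k_v)$. Let $\varepsilon_\Gamma\in\I_M$ have component $g_\Gamma|_M$ at $v$ and $1$ elsewhere.

\begin{lem}\label{lem:residues}
If $\chi\in H^1(M,\Q/\Z)$ vanishes on the id\`ele group $\I_k$ of $k$ and on all the $\varepsilon_\Gamma$, then $\chi=\partial_M\gamma$ for some $\gamma\in\Br(U)$.
\end{lem}

\begin{proof}
Put $\bar C=C\otimes_k\bar k$. By Tsen's theorem, $\Br(k(C))=H^2(k,\bar k(C)^*)$. This group surjects onto $H^2(k,\bar k(C)^*/\bar k^*)$, since $H^3(k,\bar k^*)=0$. We obtain an exact sequence
\[
\Br(k(C))\longrightarrow H^2(k,\Div\bar C)=\bigoplus_{p\in C}H^1(k(p),\Q/\Z)\longrightarrow H^2(k,\Pic\bar C),
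\]
where $p$ runs over the closed points and the first map is the residue map, up to sign. We must show that the image $\theta$ of $\chi$ in the last group is zero.

The image of $\theta$ under the degree map in $H^2(k,\Z)=H^1(k,\Q/\Z)$ is the corestriction of $\chi$. It vanishes because $\chi(\I_k)=0$. Thus $\theta$ lies in $H^2(k,J)$, where $J$ is the Jacobian of $C$. Here $H^2(F,J)$ injects into $H^2(F,\Pic(C\otimes\bar F))$ for every field $F\supset k$, as $H^1(F,\Z)=0$. For any abelian variety over $k$, and so for $J$, the map
\[
H^2(k,J)\to\bigoplus_{v\text{ real}}H^2(k_v,J)
\]
is injective \cite[Ch.~I, Corollary 6.24 and Theorem 6.26(c)]{Milne}. It therefore suffices to check that $\theta$ vanishes at each real place $v$.

Now $H^2(k_v,\Pic(C\otimes\bar k_v))$ is the group of invariant divisor classes modulo norms. In this group, $\theta$ is the class of the sum of the real points of $M_v$ at which $\chi$ is nonzero. Since $\chi(\varepsilon_\Gamma)=0$, each component $\Gamma$ contains an even number of these points. The class is then a norm, by the remark following \eqref{eq:open}.
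\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cft}]
Take $N$ as in Lemma~\ref{lem:N}, and start with any divisor $D$ of class $y$ supported on $U$. The fibres above the support of $D$ are smooth, proper and geometrically irreducible, so they have points over almost all completions. For almost all $v$ we can thus choose $z_v$, supported in these fibres, with $f_*z_v=D$, and we set $h_v=1$. After excluding finitely many more places, $z_v$ pairs trivially with $B$, and it represents the $v$-component of $z_\A$ by Theorem~\ref{th:kernel}(ii).

At each remaining place, choose a representative $z_v$ supported on $X^0_v$. If $v$ is archimedean, adjust it by a norm so that $f_*z_v$ is linearly equivalent to $D$. In all cases write $f_*z_v=D+\dv(h_v)$.

Put $a=(h_v|_M)_v\in\I_M$ and $\varphi(\beta)=\sum_v\langle\beta,z_v\rangle_v$ for $\beta\in B$. By \eqref{eq:rec} on $C_v$ and global reciprocity for $D$,
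\begin{equation}\label{eq:BM}
\sum_v\langle\beta+f^*\gamma,z_v\rangle_v=\varphi(\beta)+(\partial_M\gamma)(a)\qquad\text{for }\beta\in B,\ \gamma\in\Br(U).
\end{equation}

Let $d\geq 1$ be a common multiple of the integers $|B|\,e_t\,[k(t):k(f(t))]$ for $t\in N$, and consider the group
\[
G=\I_M/k[M]^*\I_M^d\times\Hom(B,\Q/\Z).
\]
It is compact and Hausdorff, since the id\`ele class group of a number field is the product of $\R$ and a compact group. Let $G_0\subset G$ be generated by the elements
\[
\big(\nu(b),\ \beta\mapsto(\partial_N\beta)(b)\big)\ \ (b\in\I_N),\qquad(\lambda,0)\ \ (\lambda\in\I_k),\qquad(\varepsilon_\Gamma,0).
\]
This subgroup is closed: it is the sum of a finite group and of continuous images of the compact groups $\I_N/k[N]^*\I_N^d$ and $\I_k/k^*\I_k^d$.

We claim that $(a,\varphi)\in G_0$. A continuous character of $G$ is given by a pair $(\chi,\beta)$ with $\chi\in H^1(M,\Q/\Z)$ and $\beta\in B$. Suppose that it vanishes on $G_0$. By Lemma~\ref{lem:residues}, we have $\chi=\partial_M\gamma$ with $\gamma\in\Br(U)$. By \eqref{eq:pullback}, vanishing on the generators of the first kind means that $\partial_N(\beta+f^*\gamma)=0$. Hence $\beta+f^*\gamma\in\Br(X)$, and \eqref{eq:BM} gives $\varphi(\beta)+\chi(a)=0$. The claim follows by Pontryagin duality.

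By the choice of $d$, every element of $\I_M^d$ is the image under $\nu$ of a $|B|$-th power in $\I_N$, and such a power is killed by all the $\partial_N\beta$. The claim therefore yields $b\in\I_N$, $\lambda\in\I_k$, integers $j_\Gamma$ and $u\in k[M]^*$ with
\[
a\,\nu(b)\,\lambda\prod_\Gamma\varepsilon_\Gamma^{j_\Gamma}=u,\qquad\varphi(\beta)+(\partial_N\beta)(b)=0\quad\text{for }\beta\in B.
\]
The second equation is (2). To obtain (1), we absorb the extra factors of the first. For each $\Gamma\subset C(k_v)$, multiply $h_v$ by $g_\Gamma^{j_\Gamma}$ and add to $z_v$ an imaginary lift of $j_\Gamma\dv(g_\Gamma)$. This changes neither $z_\A$ nor $\varphi$. Then choose $g\in k(C)^*$ with $g|_M=u$, and replace $D$ by $D+\dv(g)$ and each $h_v$ by $\lambda_vh_v/g$.
\end{proof}

\section{Integral closed points in Hilbert subsets}\label{sec:approx}

This section involves only the curve $C$, of genus $g(C)$, and the nonempty finite set $M=C\setminus U$. Fix $\tau\in k(C)$ whose set of poles is exactly $M$. Put $q=1/(1+\tau^2)$, and let $E$ be the divisor of poles of $q$. The function $q$ vanishes on $M$. At each real place $v$, it is positive on $U(k_v)$ and $E$ is imaginary.

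Let $S$ be a finite set of places, containing the archimedean ones, such that $C$ extends to a smooth proper curve $\sC$ over the ring $\sO_S$ of $S$-integers. Let $\sM$ be the closure of $M$ and put $\sU=\sC\setminus\sM$. Call a divisor on $C$ \emph{$S$-integral} if the closure of its support lies in $\sU$. Given an $S$-integral divisor $D$ with $\deg(D)\geq\deg(M)+2g(C)$, consider the affine space
\[
L=\{h\in H^0(C,\sO(D)) : h|_M=1\}
\]
over $k$. Each point $h$ of $L$ defines an effective divisor $c(h)=D+\dv(h)$ supported on $U$.

\begin{prop}\label{prop:approx}
Let $H\subset C$ be a Hilbert subset and let $h_v\in L(k_v)$ for $v\in S$. For each real $v$, suppose that $c(h_v)\geq E$, and let $K_v\subset C(k_v)$ be a compact set disjoint from the support of $c(h_v)$. Then there exists $h\in L(k)$ such that:
\begin{enumerate}
\item $c(h)$ is an $S$-integral closed point belonging to $H$;
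\item $h$ is as close as desired to $h_v$ for finite $v\in S$;
\item $h/h_v>0$ on $K_v$ for real $v$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Integrality.} Let $\sD$ be the horizontal extension of $D$ to $\sC$. The sheaf $\sO(\sD-\sM)$ has degree at least $2g(C)$ on every fibre, so $H^1(\sC,\sO(\sD-\sM))=0$. The function $1$ on $\sM$ therefore lifts to some $h_0\in H^0(\sC,\sO(\sD))$. Let $\Lambda=H^0(\sC,\sO(\sD-\sM))$. This is a finitely generated $\sO_S$-module spanning $V=H^0(C,\sO(D-M))$. Any $h\in h_0+\Lambda$ is a section of $\sO(\sD)$ that vanishes nowhere on $\sM$, so $c(h)$ is $S$-integral.

\emph{The Hilbert condition.} We turn it into congruence conditions by a standard argument (compare \cite{Eke} and \cite[\S6]{HW}). Let $W\to U'$ be a connected finite \'etale cover of a dense open subset of $U$ that dominates the covers defining $H$. Let $W'\subset L\times W$ be the scheme of pairs $(h,w)$ such that $w$ lies over $c(h)$. By Riemann--Roch, $W'$ is a bundle of affine hyperplanes over $W$. Hence it is integral, of the same dimension as $L$. Its fibre over $h$ is the finite scheme $W\times_Cc(h)$.

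There is thus a dense open subset $L^0\subset L$ over which $W'$ is a connected finite \'etale cover and $c(h)\subset U'$. Let $W''\to L^0$ be a Galois closure, with group $G$. If its fibre at $h\in L^0(k)$ is connected, then $W\times_Cc(h)$ is the spectrum of a field, so $c(h)$ is a closed point of $H$.

By Hilbert's theorem, some $h_1\in L^0(k)$ has connected fibre in $W''$. By Chebotarev's theorem, there is a finite set $S'$ of places, disjoint from $S$, whose Frobenius classes in this fibre exhaust the conjugacy classes of $G$. We may require that $h_1-h_0\in\Lambda\otimes_{\sO_S}\sO_v$ for $v\in S'$, since this excludes only finitely many places. If $h\in L(k)$ is close enough to $h_1$ at the places of $S'$, the $G$-torsors $W''_h$ and $W''_{h_1}$ are isomorphic at these places. The decomposition group of $h$ then meets every conjugacy class of $G$, so it is $G$. Hence $c(h)$ is a closed point of $H$.

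\emph{The real places.} By the Chinese remainder theorem, the set of $h\in h_0+\Lambda$ that satisfy (2) and are close to $h_1$ at $S'$ contains a coset of a full lattice in $V\otimes_\Q\R$. All its elements satisfy (1). As lattices are cocompact, there are compact sets $\Phi_v\subset V\otimes_kk_v$, for archimedean $v$, with the following property: whatever points $h_v^*\in L(k_v)$ are chosen at these places, some $h$ in the coset has $h-h_v^*\in\Phi_v$ for all of them.

Choose $h_v^*$ arbitrarily for complex $v$. For real $v$, we have $qh_v\in V\otimes_kk_v$ because $c(h_v)\geq E$. So we may take $h_v^*=(1+\rho q)h_v$ with $\rho>0$. Then
\[
h/h_v=\rho q+1+w/h_v\qquad\text{for some }w\in\Phi_v.
\]
The subset of $K_v\times\Phi_v$ on which $1+w/h_v\leq0$ is compact. It contains no point above $M$, since $w/h_v$ vanishes on $M$. Hence $q$ is bounded below on this subset by a positive constant. As $q\geq 0$ on $K_v$, condition (3) holds once $\rho$ is large.
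\end{proof}

\section{Existence of adelic points in a fibre}\label{sec:existence}

The three preceding propositions combine to give the following theorem, in which no arithmetic assumption is made on the base or on the fibres. An adelic point $x$ of a smooth closed fibre $X_c$ is the same thing as a family of effective cycles $x_v$ on $X_v$ with $f_*x_v=c\otimes_kk_v$. We write $[x]\in\CHA(X)$ for its class.

\begin{thm}\label{th:core}
Let $z_\A\in\CHA(X)$ be orthogonal to $\Br(X)$, and suppose that $f_*z_\A$ is the image of $y\in\Pic(C)$. Let $H\subset C$ be a Hilbert subset. There exist a closed point $c\in H$ with $X_c$ smooth, an adelic point $x\in X_c(\A_{k(c)})$ orthogonal to $\Br(X_c)$, and a class $z\in\CH(X)$, such that
\[
z_\A=z+[x]\ \text{ in }\CHA(X),\qquad y=f_*z+c\ \text{ in }\Pic(C).
\]
\end{thm}

The rest of this section is devoted to its proof.

\subsection{Choice of $S$}

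Shrink $H$ so that its fibres are smooth. By Chow's lemma and resolution of singularities, there is a birational morphism $X'\to X$ with $X'$ smooth and projective. The hypothesis $(*)$ and the groups $\CH$ and $\Br$ are birational invariants, and $X'_c\to X_c$ preserves orthogonality to the Brauer group. We may therefore assume $X$ projective.

Take $U$, $B$, $H_0$ from Proposition~\ref{prop:spec} and replace $H$ by $H\cap H_0$. Take $N$, $b$, $D$, $z_v$, $h_v$ from Proposition~\ref{prop:cft}, and fix a closed point $P\in X^0$. Choose $S$ as in \S\ref{sec:approx}, large enough that:
\begin{enumerate}
\item[(a)] $D$ and $f(P)$ are $S$-integral;
\item[(b)] $X^0\to U$ extends to a smooth projective morphism $\sX^0\to\sU$ all of whose closed fibres have rational points, and the classes of $B$ extend to $\sX^0$;
\item[(c)] for $v\notin S$, the map $f_*$ is injective on $\CH(X_v)$, and $\langle\beta,z_v\rangle_v=(\partial_N\beta)(b_v)=0$ for all $\beta\in B$.
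\end{enumerate}
The rational points in (b) are provided by the Lang--Weil estimates. Let $v\notin S$ and let $p\in U$ be an $S$-integral closed point. By (b) and Hensel's lemma, $p\otimes_kk_v$ is the image of an effective cycle on $X_v$. Moreover, $B$ pairs trivially with every cycle on $X_v$ supported above $p$. Indeed $\sX^0\to\sU$ is proper, and the ring of integers of a local field has trivial Brauer group.

\subsection{Construction of $c$}

For real $v$, choose an effective imaginary cycle $w_v$ on $X^0_v$ with $f_*w_v=E$. Put $w_v=0$ for the other $v\in S$. For each $v\in S$, apply Proposition~\ref{prop:moving} to $z_v-w_v$ and $b_v$, obtaining $Z_v$, $z'_v$ and $g_v$. We use the same $r$ at all these places, large enough that $D'=D+rf_*P$ has degree at least $\deg(M)+2g(C)$. Note that $D'$ is $S$-integral whatever the value of $r$.

From now on, $L$ and $c(h)$ refer to $D'$. Put $h'_v=h_vg_v$. By Proposition~\ref{prop:cft}(1) and Proposition~\ref{prop:moving}(3),
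\[
h'_v\in L(k_v),\qquad c(h'_v)=f_*z'_v+f_*w_v.
\]
For $\beta\in B$, Proposition~\ref{prop:moving}(4) gives
\begin{equation}\label{eq:sum}
\sum_{v\in S}\langle\beta,z'_v\rangle_v=\sum_{v\in S}\Big(\langle\beta,z_v\rangle_v+(\partial_N\beta)(b_v)+r\langle\beta,P\rangle_v\Big)=0.
\end{equation}
To see the last equality, note that the three terms in brackets vanish for $v\notin S$. Their sum over all places is zero by Proposition~\ref{prop:cft}(2) and global reciprocity.

Let $v$ be real. As $f_*z'_v$ is reduced, its real points correspond bijectively to those of $z'_v$. Surround them by small open arcs whose closures are disjoint and contained in $U(k_v)$. By Proposition~\ref{prop:moving}(2), we may assume that over each arc, $Z_v(k_v)\to C(k_v)$ has a continuous section through the corresponding point of $z'_v$. Let $K_v\subset C(k_v)$ be the complement of these arcs.

Proposition~\ref{prop:approx}, applied to the $h'_v$ and the $K_v$, now yields $h\in L(k)$ such that $c=c(h)$ is an $S$-integral closed point of $H$. It is linearly equivalent to $D'$.

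\subsection{Construction of $x$}

For each place $v$, we find an effective cycle $x_v$ with $f_*x_v=c\otimes_kk_v$ such that:
\begin{enumerate}
\item[(i)] $x_v$ and $z_v+rP$ have the same class in the $v$-component of $\CHA(X)$;
\item[(ii)] for $\beta\in B$, the value $\langle\beta,x_v\rangle_v$ is $\langle\beta,z'_v\rangle_v$ if $v\in S$, and $0$ otherwise.
\end{enumerate}

For $v\notin S$, a lift exists and satisfies (ii) because $c$ is $S$-integral. It satisfies (i) by the injectivity of $f_*$. For complex $v$, any lift will do.

Let $v\in S$ be finite. By Proposition~\ref{prop:moving}(2), the map $\Sym^{\deg c}Z_v\to\Sym^{\deg c}C_v$ is \'etale at $z'_v$. If $h$ is close enough to $h'_v$, then $c$ lifts to a divisor $x_v$ on $Z_v$ as close as desired to $z'_v$. As $z'_v$ is reduced, $x_v$ consists of nearby points with the same residue fields, and (ii) follows from the local constancy of evaluation. By \eqref{eq:open}, we may also assume that the class of $x_v-z'_v$ lies in $n_v\Pic(Z_v)$. Its image on $C_v$ is the principal divisor $\dv(h/h'_v)$. By \eqref{eq:nv}, its class in $\CH(X_v)$ vanishes, which proves (i).

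Let $v$ be real. The function $h/h'_v$ is finite and positive on $K_v$. So its divisor $c-f_*z'_v-E$ avoids $K_v$ and has even degree on each arc. Lift the real points of $c\otimes_kk_v$ by the chosen sections, and lift its other points arbitrarily. Then $x_v-z'_v$ is the sum of an imaginary cycle and of cycles of even degree, each supported on a connected subset of $Z_v(k_v)\cap X^0(k_v)$. All these cycles pair trivially with $B$, and their classes are norms by the remark following \eqref{eq:open}. This gives (i) and (ii).

By (ii) and \eqref{eq:sum}, the adelic point $x=(x_v)$ of $X_c$ is orthogonal to $B$. As $c\in H_0$, it is orthogonal to $\Br(X_c)$. By (i), Theorem~\ref{th:core} holds with $z=-rP$.\qed

\section{The fibration theorem}\label{sec:main}

\subsection{Statement}

Let $V$ be a smooth proper variety over a number field. Two consequences of (E) will serve as assumptions on the fibres.
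\begin{itemize}
\item[$(\mathrm E')$] The class in $\CHAh(V)$ of any adelic point orthogonal to $\Br(V)$ comes from $\CHh(V)$.
\item[$(\mathrm E_1)$] If there is a family of local zero-cycles of degree $1$ orthogonal to $\Br(V)$, then $V$ has a zero-cycle of degree $1$.
\end{itemize}
The first is Condition 8.1 of \cite{HW}. Write $\CH(X/C)$ and $\CHA(X/C)$ for the kernels of $f_*$ on $\CH(X)$ and $\CHA(X)$.

\begin{thm}\label{th:main}
Let $f:X\to C$ satisfy $(*)$ and let $H\subset C$ be a Hilbert subset. Suppose first that the smooth fibres over the closed points of $H$ satisfy $(\mathrm E')$, as they do if they satisfy \textup{(E)}.
\begin{enumerate}
\item If \textup{(E)} holds for $C$, then it holds for $X$.
\item The sequence $\CH(X/C)\to\CHA(X/C)\to\Hom(\Br(X)/f^*\Br(C),\Q/\Z)$ is exact.
\end{enumerate}
Suppose instead that these fibres satisfy $(\mathrm E_1)$.
\begin{enumerate}
\item[(3)] If $X$ carries a family of local zero-cycles of degree $1$, orthogonal to $\Br(X)$, whose image in $\CHAh(C)$ comes from $\CHh(C)$, then $X$ has a zero-cycle of degree $1$.
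\end{enumerate}
\end{thm}

Assertions (1) and (2) cover assertions (1)--(3) of \cite[Theorem 8.3]{HW}, and (3) is its assertion (4). Theorem~\ref{th:intro} is a special case of (1). Indeed, a smooth proper rationally connected variety over an algebraically closed field of characteristic $0$ is simply connected \cite[Corollary 4.18]{Deb} and has trivial $A_0$, so $(*)$ holds. Moreover $\PP^1_k$ satisfies (E) by class field theory.

\subsection{Removing the completions}

For any abelian group $G$ and any $n\geq1$, we have
\begin{equation}\label{eq:hat}
\widehat G=G+n\widehat G,
\end{equation}
since each element of $\widehat G$ can be written as $g_0+n\sum_{j\geq1}j!\,g_j$ with $g_j\in G$.

\begin{lem}\label{lem:hat}
Let $\hat z_\A\in\CHAh(X)$ be such that $f_*\hat z_\A$ comes from $\CHh(C)$. Then $\hat z_\A=\hat z+z_\A$ for some $\hat z\in\CHh(X)$ and some $z_\A\in\CHA(X)$ such that $f_*z_\A$ comes from $\Pic(C)$.
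\end{lem}

\begin{proof}
Choose an integral curve in $X$ that dominates $C$, say with degree $\delta$. Pulling back to its normalisation and pushing forward defines maps $\sigma:\Pic(C\otimes_kF)\to\CH(X\otimes_kF)$ with $f_*\sigma=\delta$, for all fields $F\supset k$. By \eqref{eq:hat}, we can write $f_*\hat z_\A=y+\delta\hat y$ with $y\in\Pic(C)$ and $\hat y\in\CHh(C)$. After subtracting $\hat z=\sigma\hat y$, we may assume $f_*\hat z_\A=y$.

Completion commutes with products, and it does not alter the archimedean factors, which are killed by $2$. It remains to treat the component $\hat z_v$ at a finite place $v$. Write $\hat z_v=\xi+\delta\kappa\hat\xi$ with $\xi\in\CH(X_v)$ and $\hat\xi\in\CHh(X_v)$. By \eqref{eq:mattuck}, $\Pic(C_v)$ embeds in its completion, and the quotient $\widehat\Z/\Z$ is torsion-free. As $\delta\kappa f_*\hat\xi=y-f_*\xi$, it follows that $f_*\hat\xi\in\Pic(C_v)$.

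The endomorphism $\delta-\sigma f_*$ of $\CH(X_v)$ takes values in $\ker(f_*)$. Hence $\delta\kappa=\kappa\sigma f_*$ on $\CH(X_v)$, and so on its completion. Thus $\hat z_v$ is the image of $z_v=\xi+\kappa\sigma f_*\hat\xi\in\CH(X_v)$, and $f_*z_v=y$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\subsubsection*{Assertions (1) and (3)}
Let $\hat z_\A\in\CHAh(X)$ be any class orthogonal to $\Br(X)$ in case (1), and the class of the given family in case (3). In both cases $f_*\hat z_\A$ comes from $\CHh(C)$; in case (1), this is (E) for $C$. Global classes are orthogonal to $\Br(X)$, so Lemma~\ref{lem:hat} and Theorem~\ref{th:core} give
\[
\hat z_\A=\hat z+[x],
\]
where $\hat z\in\CHh(X)$ and $x$ is an adelic point, orthogonal to $\Br(X_c)$, of a smooth fibre $X_c$ with $c\in H$.

In case (1), the class of $x$ comes from $\CHh(X_c)$ by $(\mathrm E')$. Hence $\hat z_\A$ comes from $\CHh(X)$.

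In case (3), $(\mathrm E_1)$ gives a zero-cycle $\xi$ on $X_c$ of degree $1$ over $k(c)$. Comparing degrees over $k$ at a finite place, we find $\deg(\hat z+\xi)=1$ in $\widehat\Z$. The positive generator of $\deg(\CH(X))$ is therefore invertible in $\widehat\Z$, so it equals $1$.

\subsubsection*{Assertion (2)}
The sequence is a complex by global reciprocity. Let $z_\A\in\CHA(X/C)$ be orthogonal to $\Br(X)$. Theorem~\ref{th:core} with $y=0$ gives $z_\A=z+[x]$ and $f_*z+c=0$. By $(\mathrm E')$, the class of $x$ comes from some $\hat\xi\in\CHh(X_c)$, necessarily of degree $1$ over $k(c)$. As above, $X_c$ then has a zero-cycle of degree $1$, so that $\CH(X_c)\simeq\Z\oplus A_0(X_c)$.

By \eqref{eq:hat}, we can write $\hat\xi=\xi+\kappa\hat a$, with $\xi\in\CH(X_c)$ of degree $1$ and $\hat a$ in the completion of $A_0(X_c)$. The image of $A_0(X_c)$ in $\CH(X)$ lies in $\ker(f_*)$, so $\kappa\hat a$ maps to zero in $\CHh(X)$. Hence $z+\xi$, which lies in $\CH(X/C)$, has the same image as $z_\A$ in $\CHAh(X)$. By \eqref{eq:nv}, $\CHA(X/C)$ injects into $\CHAh(X)$. Therefore $z_\A$ is the image of $z+\xi$.\qed

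\end{document}
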